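\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\FPS}{\mathsf{FPS}}
\newcommand{\FPO}{\mathsf{FPO}}
\newcommand{\FPord}{\mathsf{FP{+}ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trreg}{\operatorname{tr}_{\mathrm{reg}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Linear Diophantine Equations, Coherent Algebras,\\ and Fixed-Point Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
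\maketitle

\begin{abstract}
In the search for a logic for polynomial time, fixed-point logic with
counting has been extended by operators for linear algebra over finite
fields, finite rings, and permutation groups. Some of the strongest
generic algorithms for graph isomorphism and constraint satisfaction
use a different primitive: they solve linear equations over the
integers. This primitive lies beyond rank logic, and it was not known
whether any of the operators over finite domains can express it. The
difficulty is that an integer system may depend on moduli of
exponential size.

We prove that such moduli are never needed. Fixed-point logic with
counting reduces every unordered integer system with at most $n$
equations and $n$ variables to systems of congruences modulo prime
powers of size at most $n^3$. Hence solvability over $\ZZ$ and
solvability over small cyclic groups give the same logic. We also show
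that the Smith normal form is definable in group order logic, and that
its part at all primes larger than $n$ is definable with counting
alone.

As an application, we make progress on the question of whether matrix
rank can be expressed by solvability operators: for every
$\varepsilon>0$, this is possible modulo all primes $p\ge
n^\varepsilon$. The main tool is a version of Maschke's theorem for
coherent algebras in which the denominators are independent of the
entries of the matrix.
\end{abstract}

\section{Introduction}

Whether there is a logic that expresses exactly the polynomial-time
properties of finite structures is the central question of descriptive
complexity. Fixed-point logic with counting ($\FPC$) is not such a
logic~\cite{CFI}, because it cannot solve linear equations over finite
Abelian groups when the equations and variables are given without an
order~\cite{ABD}. This has led to a series of algebraic extensions.
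Rank logic adds the rank of definable matrices over prime
fields~\cite{DGHL,GP}. Dawar, Gr\"adel, Holm, Kopczy\'nski, and
Pakusa~\cite{DGHKP} studied operators for the solvability of equations
over finite groups and rings, and they reduced many of these to the
case of cyclic groups of prime-power order. Lichter~\cite{Lichter}
used equations modulo growing powers of $2$ to separate rank logic
from polynomial time. Dahan's group order logic
$\FPord$~\cite{Dahan} contains all of these operators. In each of
these logics, the field, ring, or permutation domain is of polynomial
size.

Algorithms have meanwhile moved on to an infinite domain. The
Diophantine isomorphism test~\cite{BG}, the cohomological consistency
and equivalence tests~\cite{OC}, and the affine integer programming
hierarchy for constraint satisfaction (see~\cite{Zhuk}) all solve
systems of linear equations over $\ZZ$. Congruences are a special case
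of such systems, so integer solvability is not expressible in rank
logic. This leaves the question of an upper bound. \emph{Do linear
Diophantine equations give fixed-point logic more power than equations
over finite groups and rings?} In particular, can $\FPord$ solve them?

An integer system is solvable if and only if it is solvable modulo
every prime power, but this does not answer the question. The relevant
primes may be exponentially large, and so may the relevant powers of a
small prime. For example, $2^{N+1}x=2^N$ is solvable modulo every
prime power up to $2^N$. On ordered systems, both effects are dealt
with by computing a Hermite normal form. A logic cannot do this on an
unordered system, because it cannot choose pivots. It was therefore
conceivable that large moduli and symmetry together yield new queries,
just as Lichter's growing moduli did.

We show that they do not. Consider a system whose rows and columns are
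ordered up to classes of size at most $c$. (Without any order, $c$ is
the larger of the two dimensions.) We prove that $\FPC$ reduces its
solvability over $\ZZ$ to one system of congruences for each prime
$p\le c$, with a modulus of at most $c^3$
(Theorem~\ref{thm:solv}). The bound depends neither on the size of the
coefficients nor on the number of classes. We obtain a similar result
for the Smith normal form (Theorem~\ref{thm:smith}). Its part at the
primes larger than $c$ is definable in $\FPC$, without factoring any
integer. The remaining part is determined by the orders of definable
Abelian groups of exponent at most $c^3$, so the whole normal form is
definable in $\FPord$. It follows that allowing primes or moduli in
binary notation adds nothing to rank logic or to solvability logic,
respectively.

The proofs start from the observation that the kernel of an integer
matrix is a direct summand, however large the entries are. Hence there
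is an integral projection along the kernel. This projection depends on
choices and is not definable. We average it over the colour classes of
the two-dimensional Weisfeiler--Leman algorithm. The average is still
a projection along the same kernel, its denominators come only from
the sizes of the colour classes, and a projection of this kind can be
found by a computation on ordered data. It turns solutions of small
congruences into rational solutions whose denominators avoid a given
prime. B\'ezout's identity then combines these into an integral
solution.

The reduction makes the integers available as a tool in proofs about
finite domains. We use this for the question, raised in~\cite{DGHKP},
of whether matrix rank can be expressed by solvability operators. We
show that it can for all primes $p\ge c^{\varepsilon}$, where
$\varepsilon>0$ is arbitrary but fixed (Theorem~\ref{thm:rank}). This
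is only a partial answer. The case of a fixed prime and unbounded $c$
remains open, and our formulas use congruences modulo prime powers
rather than primes.

\subsection*{Related Work}

The rank and the characteristic polynomial of unordered rational
matrices are definable in $\FPC$~\cite{DGHL}. Averaging solutions over
the classes of a stable colouring is a familiar way of reducing
rational linear systems and linear programs, see for
example~\cite{GKMS}. Over a field of characteristic $p$, symmetry
arguments have been used for structures whose automorphism groups have
order prime to $p$~\cite{GP,GGPP}. Dawar, Gr\"adel, and
Pakusa~\cite{DGP} combine coherent algebras with Maschke's theorem in
that setting. We assume nothing about automorphisms, and our main
concern is with the primes at which averaging introduces denominators.
That a bounded denominator allows solutions to be lifted from bounded
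precision is a classical principle of integral representation theory,
going back to Maranda and D.~G.~Higman.

Berkholz and Grohe~\cite{BG} combined rational solutions with coprime
denominators to obtain lower bounds for the Diophantine isomorphism
test. We use their lemma, for more than two denominators, in the last
step of our reduction. Zhuk~\cite{Zhuk} recently showed that his
universal algorithm for tractable finite-domain constraint satisfaction
problems may use the prime fields up to the domain size in place of
$\ZZ$. That result relies on the polymorphisms of the template and
does not apply to arbitrary systems. Recent lower bounds for the
cohomological equivalence~\cite{Gka} and for choiceless
logics~\cite{Lean} go in the opposite direction to our results. The
simulation of spans over $\ZZ/q$ by groups of translations, which we
recall in Section~\ref{sec:logics}, also appears in~\cite{Lean}.

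\section{Linear Equations over Unordered Index Sets}

\subsection{Preliminaries}

By a \emph{matrix} we mean an element $M\in\ZZ^{I\times J}$, where $I$
and $J$ are disjoint nonempty finite sets, each with a total preorder.
The \emph{width} of $M$ is the largest size of a class of one of the
two preorders. Thus ordered matrices have width $1$, and matrices
without any order have width $\max\{|I|,|J|\}$. The width of a system
$Mx=b$ is the width of $M$. We view matrices as relational structures,
with the entries written in binary over an ordered set of bit
positions.

We write $\ZZ/q$ for the integers modulo $q$, $\ZZ_p$ for the $p$-adic
integers, and $v_p$ for the $p$-adic valuation. The \emph{invariant
factors} $s_1\mid s_2\mid\cdots$ of $M$ are the diagonal entries of its
Smith normal form, with the zeros at the end. For ordered matrices,
invariant factors and integral solutions of linear systems can be
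computed in polynomial time~\cite{KB}.

For a system $Mx=b$ we write $(M\mid -b)$ for the matrix with an
additional column $*$, which forms a class of its own. An integral
vector in the kernel of this matrix with $*$-entry $h\ne0$ is the same
as a rational solution with common denominator $h$. The next lemma is
\cite[Lemma~2.1]{BG}, stated for any number of denominators.

\begin{lem}\label{lem:bezout}
Let $x^1,\ldots,x^m$ be integral vectors in the kernel of $(M\mid-b)$
whose $*$-entries have greatest common divisor $1$. Then $Mx=b$ has an
integral solution.
\end{lem}

\begin{proof}
Choose integers $\alpha_i$ with $\sum_i\alpha_ix^i_*=1$. Then
$\sum_i\alpha_ix^i$ lies in the kernel and has $*$-entry $1$.
\end{proof}

\subsection{Logics with Algebraic Operators}\label{sec:logics}

We refer to~\cite{Otto} for the definition of $\FPC$. It has an
ordered sort of numbers, whose terms take polynomially bounded values.
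Larger integers are represented in binary, by relations on this sort.
We use the following consequence of the Immerman--Vardi theorem
throughout.

\begin{fact}[\cite{Imm,Vardi}]\label{fact:IV}
Every polynomial-time computable function of relations on the number
sort is definable in $\FPC$.
\end{fact}

We consider four extensions of $\FPC$. In each of them, the new
operator is applied to a matrix that is defined by formulas, possibly
with parameters, and whose index sets are definable sets of tuples.
The modulus $q$ is a prime power given by a number term, so it is
polynomially bounded.
\begin{itemize}
\item $\FPS$ has a quantifier for the solvability of $Mx\equiv b\pmod
q$.
\item $\FPS_\ZZ$ has a quantifier for the solvability of $Mx=b$ over
$\ZZ$.
\item $\FPO$ has an operator for the order $\ord_q(M)$ of the subgroup
of $(\ZZ/q)^I$ generated by the columns of $M$.
\item $\FPO_\ZZ$ has an operator for the list of invariant factors of
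$M$.
\end{itemize}
A congruence $Mx\equiv b\pmod q$ is solvable if and only if the system
with matrix $(M\mid q\,\Id)$ and right-hand side $b$ is solvable over
$\ZZ$. Moreover, $\ord_q(M)=\prod_i q/\gcd(q,s_i)$. Hence
$\FPS\le\FPS_\ZZ$ and $\FPO\le\FPO_\ZZ$.

The logic $\FPord$~\cite{Dahan} has an operator for the order of the
group generated by a definable set of permutations. Let column $j$ of
$M$ act on $I\times\ZZ/q$ by $(i,t)\mapsto(i,t+M_{ij})$. These
permutations generate a group of order $\ord_q(M)$, and thus
$\FPO\le\FPord$.

\subsection{Coherent Algebras}

A \emph{coherent configuration}~\cite{Higman} on a finite set $\Omega$
is a partition $R_1,\ldots,R_r$ of $\Omega^2$ with three properties.
The diagonal is a union of classes, the transpose of a class is a
class, and the integral span $E$ of the adjacency matrices
$A_1,\ldots,A_r$ of the classes is closed under multiplication. We
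write $\QQ E$ for the rational span. The diagonal classes partition
$\Omega$ into \emph{fibres}.

The \emph{parameters} of the configuration are the structure constants
of $E$ in the basis $A_1,\ldots,A_r$, the sizes $|R_i|$, the
transposition map on the indices, and the set of indices of the
diagonal classes. From the parameters we can compute sums, products,
and traces in $\QQ E$ in time polynomial in $|\Omega|$ and the length
of the coefficients.

Every class $R_i$ is contained in a product $F\times F'$ of two
fibres, and all elements of $F$ have the same number of
$R_i$-successors. So if all fibres have size at most $c$, then $|R_i|$
is a product of two numbers that are at most $c$. In particular,
\begin{equation}\label{eq:D}
|R_i|\ \text{ divides }\ D_c:=\lcm(1,\ldots,c)^2 .
\end{equation}

We regard a matrix $\Phi\in\ZZ^{I\times J}$ as a square matrix on
$\Omega=I\cup J$ by filling it up with zeros. Colour each pair in
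$\Omega^2$ by its equality type, the classes of its two elements, and
its entries in $\Phi$ and $\Phi^{\mathsf T}$. The two-dimensional
Weisfeiler--Leman algorithm refines this colouring to a coherent
configuration. The refinement, together with a canonical order on its
colours, is definable in $\FPC$ (see~\cite{Otto}). This gives the
following.

\begin{fact}\label{fact:WL}
Given a matrix $\Phi\in\ZZ^{I\times J}$, $\FPC$ defines an ordered
coherent configuration $R_1,\ldots,R_r$ on $I\cup J$ such that
$\Phi\in E$ and every fibre is contained in a class of $I$ or of $J$.
It also defines the parameters and the coefficients of $\Phi$, as
relations on the number sort.
\end{fact}

Conversely, every definable list of coefficients $(z_1,\ldots,z_r)$
gives a definable matrix $\sum_iz_iA_i$.

The \emph{average} $\overline X\in\QQ E$ of a matrix
$X\in\QQ^{\Omega\times\Omega}$ is obtained by replacing each entry by
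the mean of the entries in its class.

\begin{lem}\label{lem:avg}
For all $X\in\QQ^{\Omega\times\Omega}$ and $A,B\in\QQ E$ we have
$\overline{AXB}=A\overline XB$. If $X$ is integral and all fibres have
size at most $c$, then $D_c\overline X\in E$.
\end{lem}

\begin{proof}
Averaging is the orthogonal projection onto $\QQ E$ for the inner
product $\langle X,Y\rangle=\tr(X^{\mathsf T}Y)$. For every $C\in\QQ
E$ we have $A^{\mathsf T}CB^{\mathsf T}\in\QQ E$, and therefore
\[
\langle A(X-\overline X)B,\,C\rangle
=\langle X-\overline X,\,A^{\mathsf T}CB^{\mathsf T}\rangle=0 .
\]
As $A\overline XB\in\QQ E$, the first statement follows. The second
follows from~\eqref{eq:D}.
\end{proof}

\section{Kernel Matrices}\label{sec:kernel}

The equations of an integer matrix may describe its kernel very
inefficiently modulo small numbers. For instance, multiplying the
matrix by $2^N$ leaves the kernel unchanged but makes all equations
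trivial modulo $2^N$. In this section we replace the matrix by a
definable one that has the same kernel and no such defect.

\begin{defn}
Let $\Phi\in\ZZ^{I\times J}$ and $D\ge1$. A \emph{$D$-kernel matrix}
for $\Phi$ is a matrix $P\in\ZZ^{J\times J}$ such that
\begin{enumerate}[label=(K\arabic*),itemsep=0pt]
\item\label{K1} $Px=0$ for all $x\in\ZZ^J$ with $\Phi x=0$, and
\item\label{K2} $\Phi P=D\Phi$.
\end{enumerate}
\end{defn}

By~\ref{K2}, the vector $Dx-Px$ is in the kernel of $\Phi$ for every
$x$. So $P/D$ is a projection along this kernel.

\begin{lem}\label{lem:maschke}
Let $\Phi\in\ZZ^{I\times J}$ have width at most $c$, and let $E$ be as
in Fact~\ref{fact:WL}. Then there is a $Y\in\QQ E$, supported on
$J\times I$, such that
\begin{equation}\label{eq:Y}
\Phi Y\Phi=\Phi\qquad\text{and}\qquad D_c\,Y\Phi\in E .
\end{equation}
\end{lem}

\begin{proof}
Order $I$ and $J$ arbitrarily and write $\Phi=USW$, where $U$ and $W$
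are invertible over $\ZZ$ and $S$ is diagonal. Let $S^+$ be obtained
from $S^{\mathsf T}$ by inverting the nonzero entries, and let
\[
Y_0:=W^{-1}S^+U^{-1}\in\QQ^{J\times I}.
\]
Then $\Phi Y_0\Phi=\Phi$. The matrix $Y_0\Phi=W^{-1}S^+SW$ is integral,
because the entries of $S^+S$ are $0$ and $1$.

We let $Y:=\overline{Y_0}$. As $I$ and $J$ are unions of fibres, $Y$
is supported on $J\times I$. By Lemma~\ref{lem:avg},
\[
\Phi Y\Phi=\overline{\Phi Y_0\Phi}=\Phi
\qquad\text{and}\qquad
D_c\,Y\Phi=D_c\,\overline{Y_0\Phi}\in E .\qedhere
\]
\end{proof}

The matrix $Y$ itself may have huge denominators. It is only the
product $Y\Phi$ whose denominators are under control. The order chosen
in the proof is not available to a logic, but we need it only to know
that~\eqref{eq:Y} has a solution.

\begin{lem}\label{lem:kernel}
Given a matrix $\Phi$ of width at most $c$ and the number $c$, $\FPC$
defines a $D_c$-kernel matrix for $\Phi$.
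\end{lem}

\begin{proof}
Write $Y=\sum_iy_iA_i$, where $i$ ranges over the classes contained in
$J\times I$, and $P=\sum_iz_iA_i$. The conditions
\[
\Phi Y\Phi=\Phi,\qquad P=D_c\,Y\Phi
\]
form an ordered system of linear equations in the $y_i$ and $z_i$. It
can be computed in polynomial time from the data in
Fact~\ref{fact:WL}; note that $D_c$ has polynomially many bits. By
Lemma~\ref{lem:maschke}, it has a solution with rational $y$ and
integral $z$.

We eliminate $y$ by Gaussian elimination and compute an integral
solution $z$ of the remaining system by a fixed polynomial-time
algorithm. By Fact~\ref{fact:IV}, $z$ is definable, and hence so is
$P$. The matrix $P$ is integral and supported on $J\times J$.
Condition~\ref{K1} holds because $P=D_cY\Phi$, and~\ref{K2} holds
because $\Phi Y\Phi=\Phi$.
\end{proof}

The next lemma shows that a kernel matrix describes the integral
kernel modulo $p$ by congruences to a small modulus.

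\begin{lem}\label{lem:lift}
Let $P$ be a $D$-kernel matrix for $\Phi\in\ZZ^{I\times J}$, let $p$
be a prime, and let $d:=p^{v_p(D)}$. For every $x\in\ZZ^J$ with
$Px\equiv0\pmod{pd}$ there is an $x'\in\ZZ^J$ such that $\Phi x'=0$
and $x'\equiv x\pmod p$.
\end{lem}

\begin{proof}
Let $u:=D/d$, which is prime to $p$. The vector
\[
x'':=\frac{Dx-Px}{d}=ux-\frac{Px}{d}
\]
is integral and congruent to $ux$ modulo $p$. By~\ref{K2}, it lies in
the kernel of $\Phi$. We let $x':=u'x''$ for an integer $u'$ with
$uu'\equiv1\pmod p$.
\end{proof}

For the rest of the paper, given $c$ and a prime $p\le c$, we let
\[
d_p:=p^{v_p(D_c)}\le c^2\qquad\text{and}\qquad q_p:=p\,d_p\le c^3 .
\]

\section{Reductions for Linear Diophantine Equations}

We can now prove our first main result.

\begin{theo}\label{thm:solv}
Given an integer system $Mx=b$ of width $c$, $\FPC$ defines a truth
value $\tau$ and, for every prime $p\le c$, a system $\mathsf L_p$ of
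linear congruences modulo a power of $p$ that is at most $c^3$, such
that the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $Mx=b$ has an integral solution.
\item $\tau$ is true, and all systems $\mathsf L_p$ are solvable.
\end{enumerate}
Consequently, $\FPS_\ZZ$ and $\FPS$ have the same expressive power.
\end{theo}

\begin{proof}
Let $\Phi:=(M\mid-b)$ and $D:=D_c$, and let $P$ be the $D$-kernel
matrix for $\Phi$ from Lemma~\ref{lem:kernel}. Let $h$ be the greatest
common divisor of the entries in row $*$ of $D\,\Id-P$. The set of
values occurring in this row is a set of integers and therefore
ordered, so $h$ is definable. We let $\tau$ be the statement that $h$
divides $D$, and we let $\mathsf L_p$ be the system
\[
Px\equiv0,\qquad x_*\equiv1\qquad\pmod{q_p}.
\]

Suppose that (i) holds, and let $x$ be an integral vector with $\Phi
x=0$ and $x_*=1$. By~\ref{K1} we have $Px=0$, so $x$ solves every
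$\mathsf L_p$. Furthermore, the $*$-entry of $(D\,\Id-P)x$ is $D$.
Hence $h$ divides $D$.

Now suppose that (ii) holds. By~\ref{K2}, all columns of $D\,\Id-P$
lie in the kernel of $\Phi$. A suitable integral combination of them
is a kernel vector with $*$-entry $h$. Let $p$ be a prime factor of
$h$. As $h$ divides $D$, we have $p\le c$. By Lemma~\ref{lem:lift}, a
solution of $\mathsf L_p$ yields an integral kernel vector whose
$*$-entry is congruent to $1$ modulo $p$. The $*$-entries of all these
vectors have no common prime factor, and (i) follows from
Lemma~\ref{lem:bezout}.

For the last statement, we have already noted that $\FPS\le\FPS_\ZZ$.
Conversely, we replace the integer quantifiers in a formula from the
inside out. The system to which such a quantifier is applied has
polynomially many rows and columns, so the numbers $p$ and $q_p$ can
be expressed by number terms. Condition (ii) is then a formula of
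$\FPS$, with a universal quantifier over $p$.
\end{proof}

The prime powers in the theorem cannot be replaced by primes, as
otherwise rank logic could solve the equations modulo powers of $2$
that underlie Lichter's separation~\cite{Lichter}. Applying the
theorem to $(M\mid m\,\Id)$, which has the same width as $M$, we
obtain the following.

\begin{cor}
Solvability of $Mx\equiv b\pmod m$, where $m$ is an arbitrary positive
integer given in binary, is definable in $\FPS$.
\end{cor}

The theorem also places the cohomological algorithms of~\cite{OC}
inside a logic over finite domains.

\begin{cor}
For every $k$ and every finite relational signature, cohomological
$k$-con\-sis\-tency and cohomological $k$-equivalence of a pair of
structures are definable in $\FPS$.
\end{cor}

\begin{proof}
Both algorithms start from a first-order definable set of partial maps
of size at most $k$. They repeatedly delete the maps that fail one of
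the following tests: membership of all restrictions in the current
set, a forth or bijective forth property, and solvability of integer
systems whose rows and columns are indexed by sets of elements and by
partial maps. We represent these sets and maps by tuples. This repeats
rows and columns, which does not affect solvability. The bijective
forth property asks for a perfect matching in a definable bipartite
graph and is expressible in $\FPC$~\cite{BGS}. So the set of deleted
maps is an inflationary fixed point in $\FPS_\ZZ$, and
Theorem~\ref{thm:solv} applies.
\end{proof}

\section{Reductions for the Smith Normal Form}

Solvability only asks whether a vector vanishes in the cokernel of a
matrix. We now determine the cokernel itself. For a positive integer
$s$, the \emph{$c$-rough part} of $s$ is its largest divisor without a
prime factor $p\le c$. The $c$-rough part of $0$ is $0$.

\begin{theo}\label{thm:smith}
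Let $M$ be a matrix of width $c$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{smith-a} The $c$-rough parts of the invariant factors of
$M$ are definable in $\FPC$.
\item\label{smith-b} The invariant factors of $M$ are definable in
$\FPO$, using only moduli $q\le c^3$.
\end{enumerate}
Consequently, $\FPO_\ZZ$ and $\FPO$ have the same expressive power,
and the Smith normal form is definable in $\FPord$.
\end{theo}

We treat large and small primes in two separate lemmas. There are too
many large primes to try them all, and we cannot factor. Instead, we
transfer the problem from the unordered lattice $\ZZ^\Omega$ to the
ordered lattice $E$, for all large primes at once.

\begin{lem}\label{lem:large}
There is a polynomial-time algorithm that, given a number $c$, the
parameters of a coherent configuration with fibres of size at most
$c$, and the coefficients of a matrix $\Phi\in E$, computes the
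$c$-rough parts of the invariant factors of $\Phi$.
\end{lem}

\begin{proof}
The algebra $\QQ E$ is closed under transposition and hence
semisimple. Let $\trreg(X)$ be the trace of left multiplication by $X$
on $\QQ E$. Over $\mathbb C$, the algebra is a product of full matrix
algebras. Suppose that the $i$th factor has degree $d_i$, that its
irreducible character is $\chi_i$, and that $\chi_i$ occurs $m_i$
times in $\mathbb C^\Omega$. Then $1\le d_i,m_i\le|\Omega|$, and
\[
\tr=\sum_im_i\chi_i,\qquad \trreg=\sum_id_i\chi_i .
\]
It follows that the linear system
\begin{equation}\label{eq:w}
\tr(X)=\trreg(wX)\qquad\text{for all }X\in\QQ E
\end{equation}
has a unique solution $w$, namely the central element that acts as
$m_i/d_i$ on the $i$th factor. The system has rational coefficients,
so $w\in\QQ E$. We compute $w$, its eigenvalues $\lambda$, and the
corresponding central idempotents $e_\lambda\in\QQ E$. This is
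possible in polynomial time, since the eigenvalues are fractions with
numerator and denominator at most $|\Omega|$.

Fix an eigenvalue $\lambda=m/d$ in lowest terms, and consider the
$E$-lattices
\[
V_\lambda:=e_\lambda\ZZ^\Omega\qquad\text{and}\qquad E_\lambda:=e_\lambda E .
\]
By~\eqref{eq:w} we have $d\tr(e_\lambda X)=m\trreg(e_\lambda X)$ for
all $X\in\QQ E$. So the direct sums $V_\lambda^{\,d}$ and
$E_\lambda^{\,m}$ have the same character, and they become isomorphic
over $\QQ$. By Corollary~\ref{cor:order} in the appendix, for every
prime $p>c$ we have isomorphisms of $E$-modules
\begin{equation}\label{eq:local}
\ZZ_p\otimes V_\lambda^{\,d}\cong\ZZ_p\otimes E_\lambda^{\,m}
\qquad\text{and}\qquad
\ZZ_p^\Omega\cong\bigoplus_\lambda\ZZ_p\otimes V_\lambda .
\end{equation}

The lattice $E_\lambda$ is given by an ordered list of generators.
Thus we can compute a basis for it and the invariant factors $t_1\mid
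\cdots\mid t_N$ of the action of $\Phi$ on it. Let $u_1\mid\cdots\mid
u_{N'}$ be the invariant factors of the action of $\Phi$ on
$V_\lambda$, where $N'=mN/d$. By the first isomorphism
in~\eqref{eq:local}, the list of the $u_i$, each repeated $d$ times,
has the same $p$-adic valuations as the list of the $t_i$, each
repeated $m$ times. Comparing the entries at position $di$, we find
that $u_i$ and $t_{\lceil di/m\rceil}$ have the same $c$-rough part.
So we can compute the $c$-rough parts of all $u_i$.

Let $\Delta$ be the diagonal matrix that lists these $c$-rough parts
for all $\lambda$ and $i$. By the second isomorphism
in~\eqref{eq:local}, $\Delta$ and $\Phi$ have the same Smith normal
form over $\ZZ_p$ for every $p>c$. No nonzero entry of $\Delta$ has a
prime factor $p\le c$. Hence the invariant factors of $\Delta$ are the
$c$-rough parts of those of $\Phi$, and we output them.
\end{proof}

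\begin{lem}\label{lem:small}
Let $M\in\ZZ^{I\times J}$ have width $c$ and invariant factors $s_i$.
Given a prime $p\le c$ and a number $a\ge0$, the number
\[
N_p(a):=\bigl|\{i\mid s_i\ne0\text{ and }v_p(s_i)\le a\}\bigr|
\]
is definable in $\FPO$, using only the modulus $q_p$.
\end{lem}

\begin{proof}
Let $K:=\{y\in\ZZ^I\mid p^ay\in M\ZZ^J\}$. In a basis of $\ZZ^I$
adapted to the Smith normal form, $K$ is the direct sum of the groups
$\bigl(s_i/\gcd(s_i,p^a)\bigr)\ZZ$ over all $i$ with $s_i\neq0$. So
the image $\overline K$ of $K$ in $\FF_p^I$ has dimension $N_p(a)$.

Let $\Phi:=(M\mid-p^a\,\Id)$. Its columns are indexed by $J\cup I'$,
where $I'$ is a copy of $I$ with the same preorder, placed after $J$.
Then $\Phi$ has width $c$, and $K$ is the projection of the integral
kernel of $\Phi$ to the coordinates in $I'$. Let $P$ be the
$D_c$-kernel matrix for $\Phi$ from Lemma~\ref{lem:kernel}, let
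$q:=q_p$, and let
\[
S:=\{z\in(\ZZ/q)^{J\cup I'}\mid Pz=0\}.
\]
Consider the homomorphism $S\to\FF_p^I$ that restricts $z$ to $I'$ and
reduces it modulo $p$. Its image contains $\overline K$ by~\ref{K1},
and it is contained in $\overline K$ by Lemma~\ref{lem:lift}. Its
kernel $S'$ is the solution set modulo $q$ of the matrix $P'$ that is
obtained from $P$ by adding the equations $d_pz_i=0$ for $i\in I'$.

We have $|S|\cdot\ord_q(P)=q^{|J|+|I|}=|S'|\cdot\ord_q(P')$, and
therefore
\[
p^{N_p(a)}=\frac{|S|}{|S'|}=\frac{\ord_q(P')}{\ord_q(P)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
Filling up $M$ with zeros to a square matrix does not change its
nonzero invariant factors. So~\ref{smith-a} follows from
Fact~\ref{fact:WL}, Lemma~\ref{lem:large}, and Fact~\ref{fact:IV}.

Every nonzero $s_i$ divides a nonzero minor of $M$, so $v_p(s_i)$ is
polynomially bounded in the size of the input. The numbers $N_p(a)$
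from Lemma~\ref{lem:small}, for $p\le c$ and $a$ up to this bound,
determine all valuations $v_p(s_i)$ with $p\le c$. Together with the
$c$-rough parts they determine the $s_i$, which
proves~\ref{smith-b}. The consequences follow by replacing operators
from the inside out, and from the inclusions noted in
Section~\ref{sec:logics}.
\end{proof}

The rank of $M$ over $\FF_p$ is the number of invariant factors that
are not divisible by $p$. Thus part~\ref{smith-a} has the following
consequence.

\begin{cor}\label{cor:largerank}
The rank over $\FF_p$ of a matrix of width $c$ is definable in $\FPC$,
uniformly for all primes $p>c$ given in binary. In particular, rank
logic with primes in binary is no more expressive than rank logic with
polynomially bounded primes.
\end{cor}

Lemma~\ref{lem:large} also has a purely graph-theoretic consequence.
Recall that the \emph{sandpile group} of a graph is the torsion part
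of the cokernel of its Laplacian matrix.

\begin{cor}
Let $G$ and $H$ be $n$-vertex graphs that are not distinguished by the
two-dimensional Weisfeiler--Leman algorithm. Then for every prime
$p>n$, their sandpile groups have isomorphic Sylow $p$-subgroups.
\end{cor}

\begin{proof}
The stable colourings of $G$ and $H$ are coherent configurations with
the same parameters. The two Laplacian matrices lie in the respective
algebras and have the same coefficients. So the algorithm of
Lemma~\ref{lem:large}, with $c=n$, receives the same input for both.
\end{proof}

\section{Reductions for Matrix Rank}

In this section we use Theorem~\ref{thm:solv} to express rank by
solvability, for primes that are not too small compared with the
width.

\begin{theo}\label{thm:rank}
Fix $j\ge1$. The rank over $\FF_p$ of a matrix of width $c$ is
definable in $\FPS$, uniformly for all primes $p$ with $p^j>c$.
\end{theo}

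The idea is as follows. If $MYM\equiv M\pmod p$, then $YM$ is
idempotent modulo $p$, and its trace is congruent to the rank modulo
$p$. The standard lifting of idempotents improves this to a congruence
modulo $p^j$, in which the trace is replaced by a polynomial in $Y$ of
degree less than $2j$. We cannot choose $Y$, but we can evaluate the
polynomial by a linear system over $\ZZ$ whose unknown is a symmetric
tensor.

Fix a matrix $M\in\ZZ^{I\times J}$ and a prime $p$, and let $\rho$ be
the rank of $M$ over $\FF_p$. Let $\delta:=2j-1$. The polynomials
$\xi^j$ and $(\xi-1)^j$ generate the unit ideal of $\ZZ[\xi]$. Hence
there is a polynomial $f=\sum_{k=1}^\delta f_k\xi^k\in\ZZ[\xi]$ with
$f\equiv0$ modulo $\xi^j$ and $f\equiv1$ modulo $(\xi-1)^j$. It
satisfies
\begin{equation}\label{eq:f}
(\xi^2-\xi)^j\ \text{ divides }\ f^2-f
\qquad\text{and}\qquad
\xi^2-\xi\ \text{ divides }\ f-\xi .
\end{equation}

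Let $Z$ be the group of all triples
$v=(t,Y,H)\in\ZZ\times\ZZ^{J\times I}\times\ZZ^{I\times J}$, and let
$\Lambda\subseteq Z$ be the kernel of the linear map
\[
\Psi(t,Y,H):=MYM-tM-pH .
\]
We define two linear forms on $Z^{\otimes\delta}$ by their values on
$v_1\otimes\cdots\otimes v_\delta$, where $v_i=(t_i,Y_i,H_i)$:
\[
\Theta:=t_1\cdots t_\delta,\qquad
T:=\sum_{k=1}^\delta f_k\cdot\tr(Y_1M\cdots Y_kM)\cdot t_{k+1}\cdots t_\delta .
\]
A tensor is \emph{symmetric} if it is fixed by all permutations of the
$\delta$ factors.

\begin{lem}\label{lem:tensor}
There is a symmetric $u\in\Lambda^{\otimes\delta}$ with $\Theta(u)=1$.
Every symmetric $u\in\Lambda^{\otimes\delta}$ satisfies
$T(u)\equiv\rho\,\Theta(u)\pmod{p^j}$.
\end{lem}

\begin{proof}
Over the field $\FF_p$ there is a $Y$ with $MYM=M$. So $\Lambda$
contains a triple with $t=1$. Hence it has a basis
$\lambda_0,\ldots,\lambda_r$ in which $\lambda_0$ has $t=1$ and all
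other elements have $t=0$. The tensor $\lambda_0^{\otimes\delta}$
proves the first statement.

For the second, let $R:=\ZZ[\xi_1,\ldots,\xi_r]$, and consider the
generic element
\[
v=(1,Y,H):=\lambda_0+\sum_{i\ge1}\xi_i\lambda_i\in R\otimes\Lambda .
\]
Let $e:=YM$. From $MYM=M+pH$ we get $e^2-e=pYH$. By~\eqref{eq:f}, the
matrix $f(e)$ is idempotent modulo $p^j$ and congruent to $e$ modulo
$p$.

Let $R_{(p)}$ be the localisation of $R$ at the prime ideal $(p)$. The
ring $R/p^jR$ embeds into the local ring $R_{(p)}/p^jR_{(p)}$, whose
residue field is $\FF_p(\xi_1,\ldots,\xi_r)$. An idempotent matrix
over a local ring is conjugate to a diagonal matrix with entries $0$
and $1$, so its trace is its rank over the residue field. Over the
residue field we have $e=YM$ and $M=Me$, and thus $e$ has rank $\rho$.
It follows that
\begin{equation}\label{eq:poly}
T(v^{\otimes\delta})-\rho\,\Theta(v^{\otimes\delta})=\tr f(e)-\rho\ \in\ p^jR .
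\end{equation}

Now expand $v^{\otimes\delta}$ as a polynomial in
$\xi_1,\ldots,\xi_r$. Its coefficients are the sums over the orbits of
the symmetric group on the basis tensors
$\lambda_{i_1}\otimes\cdots\otimes\lambda_{i_\delta}$, and different
orbits belong to different monomials. By~\eqref{eq:poly}, the form
$T-\rho\,\Theta$ vanishes modulo $p^j$ on each of these orbit sums.
They generate the group of symmetric tensors in
$\Lambda^{\otimes\delta}$.
\end{proof}

\begin{lem}\label{lem:residue}
For fixed $j$, the residue of $\rho$ modulo $p^j$ is definable in
$\FPS$, given $M$ and the number $p$.
\end{lem}

\begin{proof}
For $0\le k<p^j$, consider the following system in the unknowns $u\in
Z^{\otimes\delta}$ and $w\in\ZZ$:
\[
u\text{ is symmetric},\qquad
(\Psi\otimes\Id\otimes\cdots\otimes\Id)\,u=0,\qquad
\Theta(u)=1,\qquad
T(u)-p^jw=k .
\]
Its rows and columns are indexed by tuples of bounded length. Its
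coefficients are integer polynomials of bounded degree in $p$ and a
bounded number of entries of $M$. So the system is definable in
$\FPC$.

The subgroup $\Lambda$ is a direct summand of $Z$, and $\Psi$ is
injective on any complement. Therefore the second condition says that
$u\in\Lambda\otimes Z^{\otimes(\delta-1)}$. For a symmetric $u$, the
same then holds in every factor, that is,
$u\in\Lambda^{\otimes\delta}$. By Lemma~\ref{lem:tensor}, the system
has an integral solution if and only if $k\equiv\rho\pmod{p^j}$. By
Theorem~\ref{thm:solv}, this can be expressed in $\FPS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For $p>c$ we use Corollary~\ref{cor:largerank}. Suppose that $p\le c$,
so that $p^j$ is polynomially bounded. Let $\rho_i$ be the rank over
$\FF_p$ of the submatrix formed by the first $i$ classes of columns,
with $\rho_0=0$. By Lemma~\ref{lem:residue}, we can define all
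$\rho_i$ modulo $p^j$. Since $0\le\rho_i-\rho_{i-1}\le c<p^j$, these
residues determine the differences $\rho_i-\rho_{i-1}$. The rank of
$M$ is their sum.
\end{proof}

\appendix
\section{Maximal Orders}

We collect what is needed for~\eqref{eq:local}, and refer
to~\cite{Reiner} for background. Let $\mathcal A$ be a
finite-dimensional semisimple $\QQ_p$-algebra. An \emph{order} in
$\mathcal A$ is a subring containing $\ZZ_p$ that is finitely
generated as a $\ZZ_p$-module and spans $\mathcal A$. It is
\emph{maximal} if it is not properly contained in another order. A
\emph{lattice} over an order is a left module that is finitely
generated and free over $\ZZ_p$.

\begin{fact}[{\cite[Theorem~18.10]{Reiner}}]\label{fact:reiner}
Two lattices $X,X'$ over a maximal order in $\mathcal A$ are
isomorphic if and only if $\QQ_p\otimes X$ and $\QQ_p\otimes X'$ are
isomorphic as $\mathcal A$-modules.
\end{fact}

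\begin{lem}\label{lem:maximal}
Let $E$ be the integral algebra of a coherent configuration with
fibres of size at most $c$, and let $p>c$ be a prime. Then
$E_p:=\ZZ_p\otimes E$ is a maximal order in $\QQ_p\otimes E$.
\end{lem}

\begin{proof}
Let $\Gamma\supseteq E_p$ be an order, and let
$X=\sum_ix_iA_i\in\Gamma$. The matrix $XA_i^{\mathsf T}$ lies in
$\Gamma$ and is therefore integral over $\ZZ_p$. So its trace
$x_i|R_i|$ lies in $\ZZ_p$. By~\eqref{eq:D}, $|R_i|$ is a unit in
$\ZZ_p$. Hence $x_i\in\ZZ_p$ for all $i$, and $X\in E_p$.
\end{proof}

\begin{cor}\label{cor:order}
Under the assumptions of Lemma~\ref{lem:maximal}, every central
idempotent of $\QQ E$ lies in $E_p$. Moreover, any two $E$-lattices
that become isomorphic over $\QQ$ become isomorphic over $\ZZ_p$.
\end{cor}

\begin{proof}
If $e$ is a central idempotent, then $E_p+eE_p$ is an order and hence
equal to $E_p$. The second statement follows from
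Fact~\ref{fact:reiner}.
\end{proof}

\end{document}
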